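\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sM}{\mathscr M}
\newcommand{\cK}{\mathcal K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\allowdisplaybreaks

\begin{document}

\title[Lacunary multilinear spherical means near $L^1$]{On pointwise a.e. convergence of lacunary multilinear spherical means near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m,n\ge2$. We prove that the lacunary $m$-linear spherical means on $\rn$ converge almost everywhere for all $f_j\in L(\log L)^{\alpha_j}$ if and only if $\alpha_1+\dots+\alpha_m\ge1$. In particular, the multilinear form of the weak type $(1,1)$ conjecture for lacunary spherical means is false. Convergence is obtained from an endpoint inequality for the associated maximal operator. Divergence comes from a random construction that applies to general hypersurfaces in every dimension.
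\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

How much integrability is needed for a sequence of singular averages to converge almost everywhere? The classical test case is that of the means $S_{2^\nu}f(x)$, where $S_rf(x)$ is the average of $f$ over the sphere of radius $r$ centered at $x\in\rn$, $n\ge2$. Calder\'on \cite{Ca} and Coifman and Weiss \cite{CW} proved convergence on $L^p$ for $p>1$. The conjecture that the associated maximal operator is of weak type $(1,1)$ has guided much later work. Christ \cite{Ch} reached the Hardy space $H^1$, and Seeger, Tao, and Wright \cite{STW} reached $L\log\log L$. Cladek and Krause \cite{CK} lowered this to $L\log\log\log L$, up to a factor of lower order. Thus in the linear theory no positive power of $\log L$ is needed.

In the multilinear theory, Grafakos, He, Honz\'ik, and Park \cite{GHHP} established a.e. convergence on $L^2\times\dots\times L^2$ for lacunary $m$-linear multipliers that decay like $|\vec\xi\,|^{-a}$, $a>(m-1)n/2$. Their model example is the Fourier transform of the spherical measure, which qualifies when $n\ge2$. They proposed finding the largest range of exponents and studying the endpoints. For bilinear spherical means, the range $p_1,p_2>1$ was obtained by Borges and Foster \cite{BF} when $n\ge2$ and by Christ and Zhou \cite{CZ} when $n=1$; see also \cite{CLS}. The slicing argument of Jeong and Lee \cite{JL} allows all functions but one to lie in $L^1$, provided the remaining one lies in $L^p$ with $p>n/(n-1)$.

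The aim of this article is to settle the endpoint problem for these means. The answer differs sharply from the linear one.

For a finite positive Borel measure $\mu$ on $(\rn)^m$ and Borel functions $f_1,\dots,f_m$ on $\rn$ we write
$$
\cA^\mu_t(f_1,\dots,f_m)(x):=\int_{(\rn)^m}\prod_{j=1}^mf_j(x-ty_j)\,d\mu(\vec y\,),\qquad t>0.
$$
We omit $\mu$ when it is the normalized surface measure $\sigma$ of $\mathbb S^{mn-1}$. Logarithms are in base $2$. For $\alpha\ge0$ we put $\Phi_\alpha(u):=u\log^\alpha(2+u)$, and $f\in L(\log L)^\alpha$ means that $\Phi_\alpha(|f|)\in L^1(\rn)$.

Here is our main theorem.

\begin{thm}\label{main}
Let $m,n\ge2$ and $\alpha_1,\dots,\alpha_m\ge0$.
\begin{enumerate}
\item If $\alpha_1+\dots+\alpha_m\ge1$ and $f_j\in L(\log L)^{\alpha_j}$, then $\cA_{2^\nu}(f_1,\dots,f_m)$ converges a.e. to $f_1\cdots f_m$ as $\nu\to-\infty$.
\item If $\alpha_1+\dots+\alpha_m<1$, then there are nonnegative $f_j\in L(\log L)^{\alpha_j}$ such that $\limsup_{\nu\to-\infty}\cA_{2^\nu}(f_1,\dots,f_m)=\infty$ a.e.
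\end{enumerate}
\end{thm}

If all the functions are taken from one space, the threshold is $L(\log L)^{1/m}$, and it is attained. If all but one are merely integrable, the threshold for the last is $L\log L$. Convergence fails on $L^1$, and also on $L\log\log L$, where the linear means converge.

Part (1) is reduced to an estimate for the maximal operator
$$
\sM(f_1,\dots,f_m):=\sup_{\nu\in\mathbb Z}\cA_{2^\nu}(|f_1|,\dots,|f_m|).
$$

\begin{thm}\label{maxthm}
Let $m,n\ge2$, $\alpha_j\ge0$, and $\alpha_1+\dots+\alpha_m\ge1$. Then
\begin{equation}\label{modular}
\big|\{\sM(f_1,\dots,f_m)>1\}\big|\le C\sum_{j=1}^m\int_{\rn}\Phi_{\alpha_j}(|f_j|)\,dx .
\end{equation}
\end{thm}

Part (2) makes no use of curvature and holds on the line as well.

\begin{thm}\label{divthm}
Let $m\ge2$, $n\ge1$, and let $\Sigma$ be a $C^1$ hypersurface in $(\rn)^m$. Let $\vec u=(u_1,\dots,u_m)\in\Sigma$ satisfy $u_1\ne u_2$ and $u_j\ne0$ for all $j$, and assume that the normal to $\Sigma$ at $\vec u$ has a nonzero component in each of the $m$ copies of $\rn$. Suppose that, near $\vec u$, the measure $\mu$ dominates a positive multiple of the surface measure of $\Sigma$. If $\alpha_j\ge0$ and $\alpha_1+\dots+\alpha_m<1$, then there are nonnegative $f_j\in L(\log L)^{\alpha_j}$ with
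$$
\limsup_{\nu\to-\infty}\cA^\mu_{2^\nu}(f_1,\dots,f_m)(x)=\infty\qquad\text{for a.e. }x\in\rn .
$$
\end{thm}

The two theorems also determine the weak type range of $\sM$.

\begin{cor}\label{weak}
Let $m,n\ge2$, $1\le p_j<\infty$, and $1/p=1/p_1+\dots+1/p_m$. Then $\sM$ maps $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p,\infty}$ if and only if $(p_1,\dots,p_m)\ne(1,\dots,1)$. At this point even the restricted weak type estimate fails.
\end{cor}

The corner $L^1\times L^1$ has recently been examined for other operators. Honz\'ik \cite{Ho} showed that rough bilinear singular integrals may fail to be of weak type there, whereas Choudhary and Shrivastava \cite{CS} proved the weak type bound for the bilinear Bochner--Riesz mean at the critical index. In \cite{Ho} the kernel is built to suit the test functions. Here the measure is given, so the whole burden falls on the functions.

The main new idea is in the proof of Theorem~\ref{divthm}, and we describe it informally. Let $f_j$ be the normalized indicator of a random Cantor set which keeps about $N_j(i)$ cubes of side $2^{-i}$ in each unit cube. A hypersurface of size $\rho$ meets about $\rho^{mn-1}2^{-i}N_1(i)\cdots N_m(i)$ products of such cubes. If the minimum of this number over $i$ is $1/\lambda$, the mean at radius $\rho$ should have size $\lambda$ with probability $1/\lambda$. With a single function, each point is critical in this sense for just one radius. With two functions, we let $N_1$ and $N_2$ depend on the location and fluctuate in opposite directions. The minimum then depends on the distance between $x-\rho y_1$ and $x-\rho y_2$, which is comparable to $\rho$. Many radii can therefore be critical at once. Lemma~\ref{tree} achieves this for $T^{1-\varepsilon}$ radii using only $T$ generations.

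Random Cantor sets of this kind go back to Mandelbrot \cite{Ma}. The moment method that we apply to them is standard; see \cite{Ly}, and \cite{SS} for intersections of products of random fractals with varieties. Our use of random labels to reproduce a distance is in the spirit of \cite{B85}. The proof of Theorem~\ref{maxthm} combines the slicing of \cite{JL} with a Calder\'on--Zygmund argument of the kind used in the linear theory near $L^1$, as in \cite{STW}.

\medskip

Let us deduce Theorem~\ref{main} from Theorems~\ref{maxthm} and~\ref{divthm}. Part (2) is the case $\mu=\sigma$ of Theorem~\ref{divthm}. For part (1), let $\Lambda\ge1$ and choose continuous compactly supported $g_j$ with $\int\Phi_{\alpha_j}(\Lambda^m|f_j-g_j|)\le1/\Lambda$. The means of $(g_1,\dots,g_m)$ converge everywhere to $g_1\cdots g_m$. Write $\cA_t(f_1,\dots,f_m)-\cA_t(g_1,\dots,g_m)$ as a telescoping sum of $m$ terms. The $j$th term has the entry $f_j-g_j$, and its other entries are bounded by $|f_l|+|f_l-g_l|$. Apply \eqref{modular} after multiplying the $j$th entry by $\Lambda^m$ and the others by $\Lambda^{-1}$. This shows that each term is at most $1/\Lambda$, for all dyadic $t$, outside a set of measure $O(1/\Lambda)$. By Chebyshev's inequality, the same holds for the corresponding terms of $f_1\cdots f_m-g_1\cdots g_m$. Letting $\Lambda\to\infty$ proves (1).

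Next we deduce Corollary~\ref{weak}. Suppose $p_1>1$, and split each $f_j$ at height $1$. By \eqref{bounded} below, a term containing the bounded part of some $f_j$ is $O(1)$ outside $\bigcup_l\{\cM f_l>1\}$, where $\cM$ is the Hardy--Littlewood maximal operator. To the remaining term we apply \eqref{modular} with exponents $(1,0,\dots,0)$. Altogether,
$$
|\{\sM(f_1,\dots,f_m)>C\}|\lesssim\sum_j\|f_j\|_{L^{p_j}}^{p_j}.
$$
Applying this to the functions $s^{-p/p_j}f_j/\|f_j\|_{L^{p_j}}$, $s>0$, gives the weak type bound. The failure of the restricted weak type estimate at $(1,\dots,1)$ is immediate from Proposition~\ref{sets}.

It remains to prove Theorems~\ref{maxthm} and~\ref{divthm}.

\section{Preliminary material}

Throughout this section $n\ge2$. We take $\cM$ to be uncentered. The slicing formula of \cite{JL} states that, with $\vec z=(z_2,\dots,z_m)$ and $r(\vec z\,):=(1-|\vec z\,|^2)^{1/2}$,
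\begin{equation}\label{slice}
\cA_t(f_1,\dots,f_m)(x)=c\int_{|\vec z\,|<1}S_{t\,r(\vec z\,)}f_1(x)\prod_{l=2}^mf_l(x-tz_l)\;r(\vec z\,)^{n-2}\,d\vec z .
\end{equation}
By symmetry, for every $j$,
\begin{equation}\label{bounded}
|\cA_t(f_1,\dots,f_m)|\lesssim\|f_j\|_{L^\infty}\prod_{l\ne j}\cM f_l .
\end{equation}

Formula \eqref{slice} and rotation invariance show that the projection of $\sigma$ along any $n$-dimensional subspace has a bounded density. Projecting along the diagonal, we see that $(y_1-y_2,\dots,y_1-y_m)$ has a bounded density. Hence, for $f_j\ge0$, the substitution $y=x-ty_1$ gives
\begin{equation}\label{Lone}
\int_{\rn}\cA_t(f_1,\dots,f_m)\,dx\lesssim\int_{\rn}f_1(y)\prod_{l=2}^m\Big(\frac1{t^n}\int_{B(y,2t)}f_l\Big)dy .
\end{equation}
For $m=1$ this is trivially true. In particular, each individual mean of integrable functions is finite a.e.

For $0<\delta\le1/4$ define the thin shell operator
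$$
H_{t,\delta}(f_2,\dots,f_m)(x):=\int_{1-\delta\le|\vec z\,|\le1}\prod_{l=2}^mf_l(x-tz_l)\,d\vec z .
$$
Polar coordinates and \eqref{Lone} for $m-1$ functions yield
\begin{equation}\label{shell}
\int_{\rn}H_{t,\delta}(f_2,\dots,f_m)\,dx\lesssim\delta\int_{\rn}f_2(y)\prod_{l=3}^m\Big(\frac1{t^n}\int_{B(y,2t)}f_l\Big)dy .
\end{equation}

We also use the spherical maximal theorem of Stein ($n\ge3$) and Bourgain ($n=2$) in the following form; see \cite{B86}, \cite{MSS}, and \cite[Chapter XI]{St}. The operator $\sup_{r>0}|S_rf|$ is bounded on $L^4(\rn)$, and there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{smoothing}
\Big\|\sup_{1\le r\le2}|S_rf|\Big\|_{L^4}\lesssim\omega^{-\epsilon}\|f\|_{L^4}
\end{equation}
whenever $\omega\ge1$ and $\widehat f$ is supported in $\{\omega/2\le|\xi|\le2\omega\}$.

\begin{lm}\label{cancel}
If $b\in L^4(\rn)$ has integral zero over every dyadic cube of side $\ell$, then for $R\ge\ell$
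$$
\Big\|\sup_{r\ge R}|S_rb|\Big\|_{L^4}\lesssim(\ell/R)^{\epsilon}\|b\|_{L^4}.
$$
\end{lm}

\begin{proof}
We may take $\ell=1$. Let $P_\omega$, $\omega\in2^{\mathbb Z}$, be Littlewood--Paley operators. The cancellation of $b$ and Schur's test give $\|P_\omega b\|_{L^4}\lesssim\min(1,\omega)\|b\|_{L^4}$. By \eqref{smoothing} and scaling, for $\rho\ge1$,
$$
\Big\|\sup_{\rho\le r\le2\rho}|S_rb|\Big\|_{L^4}\lesssim\sum_\omega\min\big(1,(\omega\rho)^{-\epsilon}\big)\min(1,\omega)\|b\|_{L^4}\lesssim\rho^{-\epsilon}\|b\|_{L^4}.
$$
Now sum over $\rho=2^iR$, $i\ge0$.
\end{proof}

\section{An auxiliary lemma}

The lemma in this section supplies the fluctuations of the random Cantor sets.

Fix integers $m\ge2$ and $D,\kappa\ge1$, and let $q\ge2$ be an integer. Consider the words $w=(a_1,\dots,a_r)$ of length $1\le r\le D$ with letters in $\{q,\dots,2q-1\}$, and set
$$
v(w):=\sum_{s=1}^ra_s(2q)^{D-s},\qquad h(w):=a_r(2q)^{D-r}.
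$$
Thus $v(w)\ge q^D$, and $v(w)$ is the sum of $h$ over the prefixes of $w$, including $w$ itself. Words of length $D$ are called leaves. They have distinct values $v(w)$, which form a set $\cK$ with $q^D$ elements. For $k\in\cK$ let $\mathcal P_k$ be the set of the $D$ prefixes of the leaf with value $k$.

\begin{lm}\label{tree}
There are an integer $T$ with $q\le T\lesssim q^{D+1}$ and functions $\varphi_w:\{0,\dots,T\}\to[0,\infty)$, one for each word, with the following properties. The implicit constants do not depend on $q$.
\begin{enumerate}
\item[(a)] $\varphi_w(0)=\varphi_w(T)=0$, and $\sum_w|\varphi_w(i)-\varphi_w(i-1)|\le\frac1{2m}$ for $1\le i\le T$.
\item[(b)] For each $k\in\cK$ there is $i_k$ such that $\varphi_w(i_k)=0$ for $w\notin\mathcal P_k$ and $\sum_{w\in\mathcal P_k}\varphi_w(i_k)=\kappa k$.
\item[(c)] For each $k\in\cK$, the function $\psi_k:=\sum_{v(w)\le k}\varphi_w$ satisfies
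$$
\sum_{i=0}^T2^{\psi_k(i)}\lesssim2^{\kappa k}.
$$
\end{enumerate}
\end{lm}

\begin{proof}
Starting from the leaves, we assign an interval $\Delta_w$ to each word. It consists of a ramp of length $2m\kappa h(w)$, then the intervals of the one-letter extensions of $w$ (if there are any), and then a second ramp of the same length. The intervals of the one-letter words, placed side by side, form $[0,T]$. Thus $T\ge q$ and
$$
T=4m\kappa\sum_wh(w)\le4m\kappa\sum_{r=1}^Dq^r(2q)^{D-r+1}\lesssim q^{D+1}.
$$
Define
$$
\varphi_w(i):=\min\Big\{\kappa h(w),\ \frac1{2m}\dist(i,\mathbb R\setminus\Delta_w)\Big\}.
$$
This function varies only on the two ramps of $w$, and it equals $\kappa h(w)$ between them. All the ramps have integer endpoints and disjoint interiors, which gives (a). Property (b) holds with $i_k$ the midpoint of the interval of the leaf with value $k$.

To prove (c), fix $i$. The words with $\varphi_w(i)>0$ and $v(w)\le k$ are the prefixes of a single word $w$, unless there are none. In the latter case $\psi_k(i)=0\le\kappa(k-q)$. In the former,
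$$
\psi_k(i)=\kappa v(w)-\big(\kappa h(w)-\varphi_w(i)\big).
$$
If $w$ is not a leaf, then $v(w)$ is a multiple of $2q$, while the residue of $k$ modulo $2q$ is at least $q$. So again $\psi_k(i)\le\kappa(k-q)$. If $w$ is the leaf with value $k'\le k$, then $\psi_k(i)=\kappa k'-|i-i_{k'}|/(2m)$. Therefore
$$
\sum_{i=0}^T2^{\psi_k(i)}\le(T+1)2^{\kappa(k-q)}+\sum_{k'\le k}2^{\kappa k'}\sum_{s\in\mathbb Z}2^{-|s|/(2m)}\lesssim2^{\kappa k}. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{maxthm}}

\subsection{Reduction}
We may assume that $f_j\ge0$ and that $F:=\sum_j\Phi_{\alpha_j}(f_j)$ is integrable. Let $\Omega:=\{\cM F>1\}$, so that $|\Omega|\lesssim\|F\|_{L^1}$. By \eqref{bounded} we may modify the $f_j$ on null sets, so we assume $F\le1$ everywhere on $\Omega^c$. Decompose $\Omega$ into dyadic Whitney cubes $Q$, with
$$
\diam Q\le\dist(Q,\Omega^c)\le4\diam Q .
$$
Since each $Q$ is close to a point where $\cM F\le1$, we have
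\begin{equation}\label{whitney}
\frac1{|Q|}\int_QF\lesssim1,\qquad\frac1{t^n}\int_{B(y,2t)}F\lesssim1\quad\text{if }y\in Q,\ \diam Q\le t .
\end{equation}

For $J\in\{1,2,4,8,\dots\}$ let
$$
f_j^{J}:=f_j\chi_{\{J\le\log(2+f_j)<2J\}},\qquad f_j^{\ge J}:=f_j\chi_{\{J\le\log(2+f_j)\}}.
$$
Singling out a factor whose level $J$ is lowest, we obtain
\begin{equation}\label{levels}
\prod_{l=1}^mf_l(y_l)\le\sum_{j=1}^m\sum_Jf_j^J(y_j)\prod_{l\ne j}f_l^{\ge J}(y_l).
\end{equation}
By symmetry it suffices to treat $j=1$. Let $E_J:=\{J\le\log(2+f_1)<2J\}$.

\begin{prop}\label{level}
For each $J$ there are functions $U_J,V_J\ge0$ such that
$$
\sM\big(f_1^J,f_2^{\ge J},\dots,f_m^{\ge J}\big)\lesssim J^{-1}+U_J+V_J\qquad\text{on }\Omega^c,
$$
$$
\|U_J\|_{L^1}\lesssim\int_{E_J}F+2^{-J}\|F\|_{L^1},\qquad\|V_J\|_{L^4}\lesssim2^{-J}\|F\|_{L^1}^{1/4}.
$$
\end{prop}

The sets $E_J$ are disjoint and $\sum_JJ^{-1}=2$. So \eqref{levels} and Proposition~\ref{level} give $\sM(f_1,\dots,f_m)\le C_1+U+V$ on $\Omega^c$, where $\|U\|_{L^1}+\|V\|_{L^4}^4\lesssim\|F\|_{L^1}$. Hence
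$$
|\{\sM(f_1,\dots,f_m)>C_1+2\}|\lesssim\|F\|_{L^1}.
$$
Replacing $f_1$ by $(C_1+2)f_1$ yields \eqref{modular}.

\subsection{Proof of Proposition \ref{level}}
Write $g_1:=f_1^J$ and $g_l:=f_l^{\ge J}$ for $l\ge2$. Then
\begin{equation}\label{sizes}
g_1\le4^J,\qquad g_l\le J^{-\alpha_l}F\quad(1\le l\le m).
\end{equation}
Fix an integer $\Gamma\ge6/\epsilon$, with $\epsilon$ as in Lemma~\ref{cancel}, and put $\delta:=2^{-\Gamma J}$.

Let $t=2^k$, and let $\mathcal N_t$ be the union of the Whitney cubes with $\delta t<\diam Q\le t$. Each point belongs to $\mathcal N_{2^k}$ for at most $\Gamma J$ values of $k$. Call a Whitney cube \emph{small} if $\diam Q\le\delta t$. Put $g_{l,t}^{\near}:=g_l\chi_{\mathcal N_t}$, and let $g_{l,t}^{\far}$ be the restriction of $g_l$ to the union of $\Omega^c$ and the small cubes. Let $\widetilde g_{l,t}$ be obtained from $g_{l,t}^{\far}$ by averaging over each small cube. By \eqref{whitney} and \eqref{sizes},
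\begin{equation}\label{avg}
0\le\widetilde g_{l,t}\lesssim J^{-\alpha_l}.
\end{equation}

Fix $x\in\Omega^c$. Then $\cM g_l(x)\le J^{-\alpha_l}$. Whitney cubes of diameter greater than $t$ do not meet the closed ball $\overline B(x,t)$, so on this ball $g_l=g_{l,t}^{\near}+g_{l,t}^{\far}$. Using \eqref{slice}, write
$$
\cA_t(g_1,\dots,g_m)(x)=I+II,
$$
where $I$ is the integral over $r(\vec z\,)^2\le\delta$ and $II$ is the rest.

\subsubsection*{Estimate for $I$}
Since $g_1\le4^J$, we have $I\lesssim4^JH_{t,\delta}(g_2,\dots,g_m)(x)$. Moving $x-tz_2$ within a small cube changes $z_2$ by at most $\delta$. Hence, for fixed $z_3,\dots,z_m$,
$$
\int_{1-\delta\le|\vec z\,|\le1}g_{2,t}^{\far}(x-tz_2)\,dz_2\le\int_{1-2\delta\le|\vec z\,|\le1+\delta}\widetilde g_{2,t}(x-tz_2)\,dz_2\lesssim\delta .
$$
In the last step we used \eqref{avg} and the fact that $|z_2|^2$ is confined to an interval of length $O(\delta)$, together with $n\ge2$. Integrating in the remaining variables, we obtain
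$$
I\lesssim4^J\delta+U'_J(x),\qquad U'_J:=4^J\sum_{t\in2^{\mathbb Z}}H_{t,\delta}\big(g_{2,t}^{\near},g_3,\dots,g_m\big).
$$
Here $4^J\delta\le J^{-1}$. By \eqref{shell} and \eqref{whitney},
$$
\|U_J'\|_{L^1}\lesssim4^J\delta\sum_t\int_{\mathcal N_t}F\le4^J\delta\,\Gamma J\,\|F\|_{L^1}\lesssim2^{-J}\|F\|_{L^1}.
$$

\subsubsection*{Estimate for $II$}
On $\overline B(x,t)$ we have $g_1=\widetilde g_{1,t}+g_{1,t}^{\near}+b_t$, where $b_t:=g_{1,t}^{\far}-\widetilde g_{1,t}$.

By \eqref{bounded} and \eqref{avg}, the contribution of $\widetilde g_{1,t}$ is at most a constant times $J^{-(\alpha_1+\dots+\alpha_m)}\le J^{-1}$.

The contribution of $g_{1,t}^{\near}$ is at most $U_J''(x)$, where
$$
U_J'':=\sum_{t\in2^{\mathbb Z}}\cA_t\big(g_{1,t}^{\near},g_2,\dots,g_m\big).
$$
From \eqref{Lone}, \eqref{whitney}, and \eqref{sizes} we get
$$
\|U_J''\|_{L^1}\lesssim J^{-(\alpha_1+\dots+\alpha_m)}\sum_t\int_{E_J\cap\mathcal N_t}F\le\Gamma\int_{E_J}F .
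$$

Finally, the contribution of $b_t$ is at most a constant times $V_J(x)$, where
$$
V_J:=\sup_{k\in\mathbb Z}\ \sup_{r\ge2^{k-\Gamma J/2}}|S_rb_{2^k}| .
$$
We have $b_{2^k}=\sum_{s\ge\Gamma J}b^{(k-s)}$, with
$$
b^{(i)}:=\sum_{2^{i-1}<\diam Q\le2^i}\Big(g_1-\frac1{|Q|}\int_Qg_1\Big)\chi_Q .
$$
The cubes in this sum have a common side length, at most $2^i$. Moreover, $\sum_i\|b^{(i)}\|_{L^4}^4\lesssim\|g_1\|_{L^4}^4\le4^{3J}\|F\|_{L^1}$. We bound the supremum in $k$ by an $\ell^4$ norm and apply Lemma~\ref{cancel}:
\begin{align*}
\|V_J\|_{L^4}&\lesssim\sum_{s\ge\Gamma J}2^{-\epsilon(s-\Gamma J/2)}\Big(\sum_k\|b^{(k-s)}\|_{L^4}^4\Big)^{1/4}\\
&\lesssim2^{-\epsilon\Gamma J/2}4^J\|F\|_{L^1}^{1/4}\le2^{-J}\|F\|_{L^1}^{1/4}.
\end{align*}
The proposition follows with $U_J:=U'_J+U''_J$. \qed

\section{Proof of Theorem \ref{divthm}}

\subsection{Reduction}
The theorem is a consequence of the following statement about sets.

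\begin{prop}\label{sets}
Let $\mu$ be as in Theorem~\ref{divthm} and let $0<\beta<1$. There is $c_0>0$ with the following property. For every dyadic cube $Q\subset\rn$ and every $\eta>0$, there are $\theta\in(0,\eta)$ and Borel sets $E_1,\dots,E_m$ with $|E_j|\le c_0^{-1}\theta|Q|$, such that
\begin{equation}\label{gain}
\sup_{\nu:\,2^\nu<\eta}\cA^\mu_{2^\nu}(\chi_{E_1},\dots,\chi_{E_m})\ge\theta^m\log^\beta(1/\theta)
\end{equation}
on a subset of $Q$ of measure at least $c_0|Q|$.
\end{prop}

Assume this for the moment. Choose $\tau>0$ so that $\beta:=\sum_j\alpha_j+2m\tau<1$. Let $Q_1,Q_2,\dots$ be a list in which every dyadic cube occurs infinitely often. Apply the proposition to $Q_i$, with $\eta_i\le2^{-i}$ so small that $|Q_i|\log^{-\tau}(1/\eta_i)\le2^{-i}$. We obtain numbers $\theta_i$, sets $E_{j,i}$, and sets $G_i\subset Q_i$ on which \eqref{gain} holds. Put
$$
f_j:=\sup_i\ \theta_i^{-1}\log^{-\alpha_j-\tau}(1/\theta_i)\,\chi_{E_{j,i}} .
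$$
Then $\int\Phi_{\alpha_j}(f_j)\lesssim\sum_i|Q_i|\log^{-\tau}(1/\theta_i)<\infty$. On $G_i$, by positivity,
$$
\sup_{2^\nu<\eta_i}\cA^\mu_{2^\nu}(f_1,\dots,f_m)\ge\log^{m\tau}(1/\theta_i),
$$
and the right side tends to infinity with $i$. The set $G:=\limsup_iG_i$ satisfies $|G\cap Q|\ge c_0|Q|$ for every dyadic cube $Q$. By the Lebesgue differentiation theorem its complement is null, and Theorem~\ref{divthm} follows.

The rest of this section proves Proposition~\ref{sets}.

\subsection{The random sets}
Let $d:=mn-1$. Choose a small compact neighborhood $U$ of $\vec u$ in $\Sigma$, and $a\in(0,1)$, such that
\begin{equation}\label{position}
a\le|y_j|\le1/a\quad(1\le j\le m),\qquad|y_1-y_2|\ge a\qquad\text{for }\vec y\in U .
\end{equation}
Let $\mu_0$ be the normalized surface measure on $U$. We may assume $\mu\gtrsim\mu_0$. By the hypothesis on the normal we may also assume that, for each $j$, one coordinate of $y_j$ is a Lipschitz function of the other $d$ coordinates on $U$. Thus, for balls $B_j\subset\rn$ of radii $r_j$,
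\begin{equation}\label{boxes}
\mu_0(B_1\times\dots\times B_m)\lesssim\frac{(r_1\cdots r_m)^n}{\max_jr_j}.
\end{equation}

Fix an integer $D$ with $D>\beta(D+1)$ and an even integer $B$ with $2^{B/2}\ge4n/a$. We apply Lemma~\ref{tree} with $\kappa:=dB$ and a large $q$. No implicit constant below depends on $q$. Let $\ell$ be the least integer with $2^{d\ell}\ge q^D$, and set
\begin{equation}\label{radii}
\lambda:=2^{d\ell}\approx q^D,\qquad\rho_v:=2^{Bv-\ell},\qquad\text{so that}\quad\rho_v^d=2^{\kappa v}/\lambda .
\end{equation}
Since $v(w)\ge q^D$ and $\ell\lesssim\log q$, for large $q$ we have $2^{-B/2}\rho_{v(w)}\ge1$ for all words $w$.

The construction has two steps. In the first, for each word $w$ we give each dyadic cube of side $2^{-B/2}\rho_{v(w)}$ a label $0$ or $1$. The labels are independent and uniformly distributed. Let $\xi_w(z)$ be the $w$-label of the cube containing $z\in\rn$, and set
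$$
X(z,i):=\sum_w\xi_w(z)\varphi_w(i),\qquad0\le i\le T,
$$
$$
N_1(z,i):=2^{\frac im-X(z,i)},\qquad N_2(z,i):=2^{\frac im+X(z,i)},\qquad N_j(z,i):=2^{\frac im}\quad(j\ge3).
$$
These functions of $z$ are constant on unit dyadic cubes. By Lemma~\ref{tree}(a), $N_j(z,0)=1$, $N_j(z,T)=2^{T/m}$, and
\begin{equation}\label{growth}
2^{\frac1{2m}}\le\frac{N_j(z,i)}{N_j(z,i-1)}\le2^{\frac3{2m}}<2^n .
\end{equation}

We write $\PP'$ and $\EE'$ for probability and expectation conditional on the labels. In the second step, for each $j$, each $1\le i\le T$, and each dyadic cube $P$ of side $2^{-i}$, we declare $P$ to be \emph{$j$-retained} with probability
$$
2^{-n}\frac{N_j(z,i)}{N_j(z,i-1)},\qquad z\in P .
$$
Given the labels, all these choices are independent. Let $E_j^i$ be the set of points whose dyadic cubes of sides $2^{-1},\dots,2^{-i}$ are all $j$-retained, with $E_j^0:=\rn$. Then
\begin{equation}\label{survive}
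\PP'(z\in E_j^i)=2^{-ni}N_j(z,i).
\end{equation}
Put
$$
\theta:=2^{-(n-1/m)T},\qquad f_j:=\theta^{-1}\chi_{E_j^T},
$$
so that $\EE'f_j(z)=1$ for all $z$. If $z,z'$ lie in different unit dyadic cubes, then $\EE'[f_j(z)f_j(z')]=1$. Otherwise this expectation equals $1/\PP'(z\in E_j^i)$, where $i\le T$ is the largest integer for which $z,z'$ share a dyadic cube of side $2^{-i}$. In all cases,
\begin{equation}\label{pair}
\EE'[f_j(z)f_j(z')]\le1+\sum_{i=0}^T\frac{2^{ni}}{N_j(z,i)}\chi_{\{|z-z'|\le\sqrt n\,2^{-i}\}} .
\end{equation}

\subsection{A single radius}
Let $k\in\cK$. Call $x\in\rn$ \emph{$k$-regular} if $\overline B(x,\rho_k/a)$ lies in one dyadic cube of side $2^{B/2}\rho_k$. By the choice of $B$, the $k$-regular points fill at least half of each such cube.

Fix a $k$-regular $x$, and write $z_j:=x-\rho_ky_j$ for $\vec y\in U$. Define
$$
U_k:=\big\{\vec y\in U:\ \xi_w(z_1)=1\text{ and }\xi_w(z_2)=0\text{ for all }w\in\mathcal P_k\big\},
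$$
$$
Z_k(x):=\int_{U_k}\prod_{j=1}^mf_j(z_j)\,d\mu_0(\vec y\,)\ \lesssim\ \cA^\mu_{\rho_k}(f_1,\dots,f_m)(x).
$$

\begin{lm}\label{moments}
If $x$ is $k$-regular, then $Z_k=Z_k(x)$ satisfies
$$
\EE Z_k=4^{-D},\qquad\EE'Z_k\le1,\qquad\EE'Z_k^2\lesssim\lambda,\qquad\PP'(Z_k>0)\lesssim1/\lambda .
$$
\end{lm}

\begin{proof}
Given the labels, the $f_j$ are independent, so $\EE'Z_k=\mu_0(U_k)\le1$. If $w\in\mathcal P_k$, then $v(w)\le k$ and
$$
|z_1-z_2|\ge a\rho_k>\sqrt n\,2^{-B/2}\rho_{v(w)} .
$$
Hence $z_1$ and $z_2$ lie in different $w$-labelled cubes. The condition $\vec y\in U_k$ thus prescribes $2D$ independent labels, and $\EE Z_k=4^{-D}$.

If $v(w)>k$, the $w$-labelled cubes have side at least $2^{B/2}\rho_k$, so $\xi_w(z_1)=\xi_w(z_2)$ by regularity. Consequently, for all $\vec y\in U$ and all $i$,
\begin{equation}\label{dip}
\frac{2^i}{\prod_jN_j(z_j,i)}=2^{X(z_1,i)-X(z_2,i)}\le2^{\psi_k(i)} .
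\end{equation}

For the second moment it suffices to show that, for each $\vec y\in U$,
$$
\int_U\prod_{j=1}^m\EE'\big[f_j(z_j)f_j(x-\rho_ky_j')\big]\,d\mu_0(\vec y\,')\lesssim\lambda .
$$
Insert \eqref{pair} and expand the product. Each term corresponds to a set $S\subset\{1,\dots,m\}$ and indices $(i_j)_{j\in S}$. It confines $y'_j$ to a ball of radius $\sqrt n\,2^{-i_j}/\rho_k$ for each $j\in S$.

If $S$ is a proper subset, we use \eqref{boxes} with $r_j=1/a$ for $j\notin S$. By \eqref{growth}, these terms contribute at most a constant times
$$
\prod_{j\in S}\sum_{i=0}^T\frac{\rho_k^{-n}}{N_j(z_j,i)}\lesssim1 .
$$
If $S=\{1,\dots,m\}$, then \eqref{boxes} bounds the contribution by a constant times
\begin{align*}
\rho_k^{-d}\sum_{i_1,\dots,i_m}\frac{2^{\min_ji_j}}{\prod_jN_j(z_j,i_j)}
&\lesssim\rho_k^{-d}\sum_{i=0}^T\frac{2^i}{\prod_jN_j(z_j,i)}\\
&\le\rho_k^{-d}\sum_{i=0}^T2^{\psi_k(i)}\lesssim\rho_k^{-d}2^{\kappa k}=\lambda .
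\end{align*}
Here we used, in order, \eqref{growth}, \eqref{dip}, Lemma~\ref{tree}(c), and \eqref{radii}.

For the last assertion take $i=i_k$. By Lemma~\ref{tree}(b), for $\vec y\in U_k$ we have $X(z_1,i)=\kappa k$ and $X(z_2,i)=0$. Since $U$ lies in a Lipschitz graph, the set $\{(z_1,\dots,z_m):\vec y\in U_k\}$ meets $O((\rho_k2^i)^d)$ dyadic cubes of side $2^{-i}$ in $(\rn)^m$. If $Z_k>0$, one of them is contained in $E_1^i\times\dots\times E_m^i$. By \eqref{survive}, for a given cube this has conditional probability
$$
2^{-mni}\prod_{j=1}^mN_j(z_j,i)=2^{-di}\,2^{-\kappa k}.
$$
Hence $\PP'(Z_k>0)\lesssim\rho_k^d2^{-\kappa k}=1/\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{sets}}
Let $\gamma>0$ be a small constant. For $k$-regular $x$ put $Y_k:=Z_k\chi_{\{Z_k\ge\gamma\lambda\}}$, and put $Y_k:=0$ for all other $x$. By Lemma~\ref{moments}, at a $k$-regular point
$$
\EE Y_k\ge4^{-D}-\gamma\lambda\,\PP(Z_k>0)\ge\tfrac12\,4^{-D},
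$$
provided $\gamma$ is small enough, independently of $q$.

Given the labels, $Y_k(x)$ depends only on the retention of subcubes of those unit cubes that meet the annulus $\{z:a\rho_k\le|z-x|\le\rho_k/a\}$; see \eqref{position}. By the choice of $B$, the annuli belonging to different $k$ are more than $\sqrt n$ apart. So the variables $Y_k(x)$, $k\in\cK$, are conditionally independent, and $\EE[Y_kY_{k'}]\le1$ for $k\ne k'$. Since $\#\cK=q^D\approx\lambda$, the sum $W:=\sum_{k\in\cK}Y_k$ satisfies
$$
\EE W(x)^2\le(\#\cK)^2+C\lambda\,\#\cK\lesssim q^{2D}\qquad\text{for every }x .
$$

Let $Q_0$ be a dyadic cube of side at least $2^{B/2}\max_{k\in\cK}\rho_k$. For each $k$, at least half of $Q_0$ is $k$-regular. Thus
$$
\frac1{|Q_0|}\int_{Q_0}\EE W(x)\,dx\ge\tfrac14\,4^{-D}q^D .
$$
By the Cauchy--Schwarz inequality, $\EE|\{x\in Q_0:W(x)>0\}|\ge2c_1|Q_0|$ for some $c_1>0$ independent of $q$ and $Q_0$. It follows that, with probability at least $c_1$,
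\begin{equation}\label{many}
|\{x\in Q_0:W(x)>0\}|\ge c_1|Q_0| .
\end{equation}
Set $E_j:=E_j^T\cap3Q_0$, so that $\EE|E_j|=3^n\theta|Q_0|$. By Markov's inequality there is an outcome for which \eqref{many} holds and $|E_j|\le2m3^nc_1^{-1}\theta|Q_0|$ for all $j$. We fix such an outcome.

If $x\in Q_0$ and $W(x)>0$, then $Z_k(x)\ge\gamma\lambda$ for some $k$. The points $z_j$ involved lie in $3Q_0$, and so
$$
\max_{k\in\cK}\cA^\mu_{\rho_k}(\chi_{E_1},\dots,\chi_{E_m})(x)\gtrsim\theta^mq^D .
$$
On the other hand, $q\lesssim\log(1/\theta)\lesssim q^{D+1}$ and $D>\beta(D+1)$. Hence for large $q$ we have $\theta<\eta$, and the maximum above is at least $\theta^m\log^\beta(1/\theta)$.

Finally, map $Q_0$ onto $Q$ by a translation and a dilation by a power of $2$. The radii $\rho_k$ remain powers of $2$, and they become smaller than $\eta$ if $Q_0$ was chosen large enough. This proves Proposition~\ref{sets}, and with it Theorem~\ref{divthm}. \qed

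\section{Concluding remarks}

The construction of Section 5 needs two functions whose fluctuations cancel at nearby points. It therefore says nothing about the linear weak type $(1,1)$ conjecture.

Two questions are left open. The first concerns $n=1$. There Theorem~\ref{divthm} still applies, but the weight in \eqref{slice} is unbounded and Lemma~\ref{cancel} is false, so we do not know the exact threshold. The second concerns scales finer than powers of the logarithm. Proposition~\ref{sets} reaches every exponent $\beta<1$ but not $\beta=1$, and it is conceivable that $L(\log L)^{1/m}$ can be enlarged by a factor of lower order.

\begin{thebibliography}{99}

\bibitem{BF} T. Borges and B. Foster, \emph{Bounds for lacunary bilinear spherical and triangle maximal functions}, arXiv preprint, 2023.

\bibitem{B85} J. Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. \textbf{52} (1985).

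\bibitem{B86} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986).

\bibitem{Ca} C. P. Calder\'on, \emph{Lacunary spherical means}, Illinois J. Math. \textbf{23} (1979).

\bibitem{CLS} C. Cho, J. B. Lee, and K. Shuin, \emph{$L^p$ improving properties and maximal estimates for certain multilinear averaging operators}, arXiv preprint.

\bibitem{CS} S. S. Choudhary and S. Shrivastava, \emph{Weak-type $(1,1;\frac12)$-estimate for the bilinear Bochner--Riesz mean at the critical index}, arXiv:2611.19337.

\bibitem{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988).

\bibitem{CZ} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, J. Funct. Anal. \textbf{287} (2024).

\bibitem{CK} L. Cladek and B. Krause, \emph{Improved endpoint bounds for the lacunary spherical maximal operator}, Anal. PDE \textbf{17} (2024).

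\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Review of ``Littlewood--Paley and multiplier theory''}, Bull. Amer. Math. Soc. \textbf{84} (1978).

\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'ik, and B. J. Park, \emph{On pointwise a.e. convergence of multilinear operators}, Canad. J. Math. \textbf{76} (2024).

\bibitem{Ho} P. Honz\'ik, \emph{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856.

\bibitem{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner--Riesz operators}, J. Funct. Anal. \textbf{279} (2020).

\bibitem{Ly} R. Lyons, \emph{Random walks, capacity and percolation on trees}, Ann. Probab. \textbf{20} (1992).

\bibitem{Ma} B. B. Mandelbrot, \emph{Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier}, J. Fluid Mech. \textbf{62} (1974).

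\bibitem{MSS} G. Mockenhaupt, A. Seeger, and C. D. Sogge, \emph{Wave front sets, local smoothing and Bourgain's circular maximal theorem}, Ann. of Math. \textbf{136} (1992).

\bibitem{STW} A. Seeger, T. Tao, and J. Wright, \emph{Singular maximal functions and Radon transforms near $L^1$}, Amer. J. Math. \textbf{126} (2004).

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Patterns in random fractals}, Amer. J. Math. \textbf{142} (2020).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
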